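\documentclass[a4paper,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{teo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\newtheorem{con}[prop]{Construction}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ext}{ext}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Y}{\mathsf Y}
\newcommand{\Sd}{\mathfrak S}
\newcommand{\HH}{\mathcal H_{tw}}
\newcommand{\SDH}{\mathcal{SDH}_{tw}}

\title[Cluster structures on Hall algebras of complexes]{Quantum cluster algebra structures on Hall algebras of perfect complexes}
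\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Contu has shown that the semi-derived Hall algebra of bounded complexes of projectives over a Dynkin quiver is a quantum cluster algebra, with the indecomposable complexes among its cluster variables. We determine all finite-dimensional algebras over a finite field for which this holds: they are those whose indecomposable perfect complexes have no self-extensions. Besides the Dynkin types, they include the derived discrete algebras $\Lambda(r,n,m)$ with $r\geq 2$. In all these cases, the Hall algebra is already a quantum cluster algebra before the contractible complexes are inverted.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Semi-derived Hall algebras}
Let $\Bbbk$ be a field with $q=v^2$ elements and let $A$ be a connected finite-dimensional $\Bbbk$-algebra. Let $\mathcal P$ be the category of finitely generated projective $A$-modules. The category $\F=C^b(\mathcal P)$ of bounded complexes has a Hall algebra $\HH(\F)$, where the subscript refers to a twist by a bilinear form on the Grothendieck group $\mathcal K(\F)$. Inverting the classes of the contractible complexes yields the \emph{semi-derived Hall algebra} $\SDH(\F)$. This construction goes back to Bridgeland \cite{Br} and Gorsky \cite{Go}, and it refines To\"en's derived Hall algebra \cite{To}.

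Suppose that $A$ is the path algebra of a Dynkin quiver. Hernandez--Leclerc \cite{HL15} identified the derived Hall algebra with a quantum Grothendieck ring of a quantum loop algebra. That ring is a quantum cluster algebra by Kashiwara--Kim--Oh--Park \cite{KKOP} and Fujita--Hernandez--Oh--Oya \cite{FHOO}. The main theorem of Contu \cite{Co} lifts this structure to $\SDH(\F)$. His proof shows that the lift has the following property.

\begin{de}
A quantum cluster algebra structure on $\HH(\F)$ or $\SDH(\F)$ is \emph{adapted} if the class of each non-contractible indecomposable complex is a cluster variable, up to a non-zero scalar and a Laurent monomial in classes of contractible complexes.
\end{de}

The cluster structure of the quantum Grothendieck ring has been generalized by varying the Cartan matrix. Jang--Lee--Oh \cite{JLO} treated the non-simply-laced finite types. The subalgebras of bosonic extensions attached to positive braids are quantum cluster algebras by Qin \cite{Qin} in finite type and by Bi \cite{Bi} in all symmetrizable types. These subalgebras are iterated Ore extensions of the kind studied by Goodearl--Yakimov \cite{GY}. In this article we vary the algebra $A$ instead, and find the exact range in which adapted structures exist.

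\subsection{Quantum cluster algebra structures beyond Dynkin quivers}
A complex $M$ is \emph{rigid} if $\Ext^1(M,M)=0$. For $1\leq r\leq n$ and $m\geq0$, let $\Lambda(r,n,m)$ be the gentle algebra of \cite{BGS}, given by an oriented $n$-cycle with $r$ consecutive quadratic zero relations and a tail of length $m$. Let $\Bbbk_0$ be the largest subfield of the centre of $A$, and put $\bar A=A\otimes_{\Bbbk_0}\bar\Bbbk$.

\begin{teo}[Proposition \ref{prop_exhaust}, Theorems \ref{teo_structure} and \ref{teo_rigid}]\label{teo_main}
For any twist, the following are equivalent.
\begin{itemize}
\item[(i)] $\HH(\F)$ has an adapted quantum cluster algebra structure.
\item[(ii)] $\SDH(\F)$ has an adapted quantum cluster algebra structure.
\item[(iii)] Every indecomposable object of $\F$ is rigid.
\item[(iv)] $\bar A$ is derived equivalent to the path algebra of a Dynkin quiver, or to an algebra $\Lambda(r,n,m)$ with $r\geq 2\ell$. In the second case, $\ell$ denotes the common degree over $\Bbbk_0$ of the endomorphism fields of the simple $A$-modules.
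\end{itemize}
When they hold, there is an adapted structure on $\HH(\F)$ whose frozen variables are, up to scalars, the classes of the indecomposable contractible complexes, none of them inverted.
\end{teo}

Statement (i) strengthens \cite{Co} already for Dynkin quivers, and Theorem \ref{teo_structure} also gives a basis of the cluster algebra over $\Z[t^{\pm1/2}]$. The main new case is that of $\Lambda(r,n,m)$. These algebras are not derived equivalent to hereditary ones, and they have infinite global dimension when $r=n$. Their perfect complexes form oriented cycles of non-split extensions, so they cannot be ordered like the root vectors of a word.

We proceed as follows. We consider extension-closed subcategories of $\F$ with finitely many non-contractible indecomposables and without periodic Auslander--Reiten orbits. Each of them provides a seed in its Hall algebra (section \ref{sec_seed}). The central step is Proposition \ref{prop_compare}: if two such subcategories differ by the support of a uniserial functor, then an explicit sequence of mutations makes the smaller seed a subseed of the larger one. In section \ref{sec_discrete}, we exhaust $\F$ by such inclusions while avoiding periodic orbits. The union of the seeds gives the cluster structure.

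Several ingredients are modelled on earlier work. Seeds attached to Auslander--Reiten quivers appear in \cite{GLS,HL16}. Our character is an analogue of the truncated $q$-characters of \cite{HL16} and of the characters of \cite{BR}, and the use of dominant exponents follows Frenkel--Mukhin \cite{FM}. For the triangularity of Hall products and its relation to almost split sequences, see \cite{BG,FG}. Unions of seeds are used in \cite{KKOP,Qin,Co}.

\subsection{Obstructions}
The necessity of (iii) comes from a statement about a single complex.

\begin{teo}[Theorem \ref{teo_rigid}]
If the class of an indecomposable complex is a cluster variable for some quantum cluster algebra structure on $\HH(\F)$ or $\SDH(\F)$, then this complex is rigid.
\end{teo}

For path algebras of acyclic quivers, the word ``adapted'' can be deleted from Theorem \ref{teo_main} (Proposition \ref{prop_hered}). We do not know whether it can be deleted for every $A$, for instance for $A=\Bbbk[x]/(x^2)$.

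\section{Hall algebras of categories of complexes}\label{sec_hall}

The category $\F$ is a Krull--Schmidt Frobenius category whose projective-injective objects are the contractible complexes. Its stable category is $\D=K^b(\mathcal P)$, with shift $\Sigma$.

Let $L$ be the free abelian group on the isomorphism classes of indecomposables of $\F$. We write $m_x$ for the coordinates of $m\in L$, and we identify objects with the elements having non-negative coordinates. Put
\[
h(X,Y)=\dim_\Bbbk\Hom_\F(X,Y),\qquad \ext(X,Y)=\dim_\Bbbk\Ext^1(X,Y),
\]
and extend these bilinearly. For an indecomposable $x$, let $d_x$ be the degree over $\Bbbk$ of the residue field of $\End(x)$.

If $\xi\in\Ext^1(X,Y)$ has middle term $E_\xi$, its \emph{class} is $c(\xi)=X+Y-E_\xi\in L$. The long exact sequences give
\begin{equation}\label{eq_defect}
h(W,c(\xi))=\dim\,\xi\circ\Hom(W,X),\qquad h(c(\xi),W)=\dim\,\Hom(Y,W)\circ\xi .
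\end{equation}
Let $G_\xi\subset\Ext^1(-,Y)$ be the subfunctor generated by $\xi$. Then $c(\xi)$ is the Euler characteristic of a projective resolution of $G_\xi$, so it depends only on $G_\xi$. Dually, it depends only on the subfunctor of $\Ext^1(X,-)$ generated by $\xi$.

Let $\mathbb F=\mathbb Q(v^{1/2})$. Fix an integral bilinear form $\omega$ on $\mathcal K(\F)$ and put $\kappa=2h-\omega$. The algebra $\HH(\F)$ has the isomorphism classes $[M]$ as an $\mathbb F$-basis, and its product is
\[
[X][Y]=v^{-\kappa(X,Y)}\sum_{\xi\in\Ext^1(X,Y)}[E_\xi].
\]
Up to passage to the opposite algebra, which does not affect our statements, the twist in \cite{Co} is of this form. Note that $\omega$ vanishes when one of its arguments is a class $c(\xi)$. We set
\[
\langle M\rangle=v^{-\kappa(M,M)/2}[M].
\]
Our terminology on quantum cluster algebras is fixed in Appendix \ref{app}.

\section{The seed of a finite subcategory}\label{sec_seed}

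We call a full subcategory $\E\subset\F$ \emph{finite} if it is closed under extensions and summands, contains the contractible complexes, and has only finitely many other indecomposables. Let $V(\E)$ be its set of indecomposables and $L(\E)\subset L$ their span.

A finite subcategory has almost split sequences. This follows from \cite[Thm.~2.4]{AS}, applied to its complexes concentrated in a large interval. For a non-injective $x\in V(\E)$, we write the almost split sequence as $x\to\theta x\to sx$ and its class as
\[
a(x)=x+sx-\theta x.
\]
The map $s$ is a bijection from the non-injective to the non-projective elements of $V(\E)$. For $m\in L(\E)$, we have
\begin{equation}\label{eq_AR}
h(m,a(x))=d_{sx}m_{sx},\qquad h(a(x),m)=d_xm_x .
\end{equation}
In particular, the $a(x)$ are linearly independent. We call their non-negative real combinations \emph{effective}. A total group order on $L(\E)$ is \emph{admissible} if all $a(x)$ are positive.

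We call $\E$ \emph{aperiodic} if it is finite and $s$ has no cycles. We assume this for the rest of the section.

\begin{lem}\label{lem_basic}\mbox{}
\begin{itemize}
\item[(a)] A non-zero effective element has a positive coordinate.
\item[(b)] We have $a(x)_x=a(x)_{sx}=1$ and $d_x=d_{sx}$.
\item[(c)] If $b$ is effective and $M\in\E$, then $\ext(b,M)\geq h(b,M)$ and $\ext(M,b)\geq h(M,b)$.
\item[(d)] If $M\in V(\E)$ is rigid, $N\in\E$ and $M-N$ is effective, then $N=M$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $a(x)$ occurs in $b$, then $h(sx,b)>0$.

(b) We have $d_xa(x)_x=h(a(x),a(x))=d_{sx}a(x)_{sx}$. These two coordinates are at most $1$ because $x\neq sx$, and all others are at most $0$. Now use (a).

(c) For $b=a(x)$ this follows from the long exact sequences, and the inequalities are linear in $b$.

(d) Let $b=M-N$. By (c), $h(b,M)=h(M,b)=0$. So neither $a(M)$ nor $a(s^{-1}M)$ occurs in $b$, and $b_M\leq0$. The other coordinates of $b$ are also at most $0$, so $b=0$ by (a).
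\end{proof}

Let $\T(\E)$ be the quantum torus with basis $e^m$, $m\in L(\E)$, and product $e^me^n=v^{-\kappa(m,n)}e^{m+n}$. The elements $\Y^m=v^{-\kappa(m,m)/2}e^m$ satisfy
\[
\Y^m\Y^n=v^{\lambda(m,n)/2}\Y^{m+n},\qquad \lambda(m,n)=\kappa(n,m)-\kappa(m,n).
\]

\begin{con}
For $x\in V(\E)$, put $g(x)=x+sx+s^2x+\cdots$. These vectors form a basis of $L(\E)$. The coefficient of $g(y)$ in $m$ is $m_y-m_{s^{-1}y}$, or $m_y$ if $y$ is projective. By (\ref{eq_AR}),
\[
\lambda(a(x),m)=2d_x(m_{sx}-m_x),\qquad\text{so}\qquad \lambda(a(x),g(y))=2d_x\delta_{sx,y}.
\]
We thus obtain a quantum seed $\Sd(\E)$ with cluster variables $\Y^{g(y)}$. The variable of $y$ is frozen if $y$ is projective, and the variable of $sx$ has exchange vector $a(x)$. We write $\U(\E)$ for the upper bound of this seed.
\end{con}

Let $M\in\E$, and consider $\Ext^1(-,M)$ as a functor on $\E$. It has finitely many subfunctors $G$. Each is of the form $G_\xi$, for a conflation $M\to E\to C$ in $\E$. We put $c(G)=c(\xi)$, so that
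\begin{equation}\label{eq_EC}
M-c(G)=E-C.
\end{equation}
The composition factors of $G$ are simple functors at non-projective objects, and these are resolved by the almost split sequences. Hence $c(G)$ is a sum of vectors $a(x)$, one for each composition factor. Define
\[
\chi:\HH(\E)\to\T(\E),\qquad \chi([M])=\sum_{G\subset\Ext^1(-,M)}e^{M-c(G)}.
\]
For every admissible order, the leading term of $\chi\langle M\rangle$ is $\Y^M$.

\begin{prop}\label{prop_upper}
The map $\chi$ is an algebra isomorphism from $\HH(\E)$ onto $\U(\E)$. The ordered monomials in the $\langle x\rangle$, $x\in V(\E)$, form a basis of $\HH(\E)$.
\end{prop}

\begin{proof}
\emph{Step 1: $\chi$ is an injective homomorphism.}
Let the multiplicities of all non-projective indecomposables in $X\in\E$ tend to infinity. The set $G(X)$ has $v^{\kappa(X,c(G))}$ elements, and the proportion of those generating $G$ tends to $1$. Writing $\chi(f)=\sum f_me^m$, we deduce that
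\[
[X]f=\sum_m v^{-\kappa(X,m)}\bigl(f_m+o(1)\bigr)[X+m],
\]
where $m$ runs through a finite set independent of $X$. Comparing $([X]f)f'$ with $[X](ff')$ gives $\chi(ff')=\chi(f)\chi(f')$. Injectivity follows from the leading terms.

\emph{Step 2: the upper bound.}
Fix a non-injective $x$, and put $a=a(x)$, $Q=q^{d_x}$ and $y=e^{-a}$. By (\ref{eq_AR}),
\[
ye^m=Q^{m_x-m_{sx}}e^my,\qquad e^{m-ia}=Q^{i(i-1)/2-im_{sx}}e^my^i.
\]
The variable obtained by mutation at $sx$ is $\Y^g+\Y^{g-a}=\Y^g(1+y)$, for a vector $g$ with $g_x-g_{sx}=1$. Its $k$-th power is $\Y^{kg}p_k(y)$, where
\[
p_k(y)=\prod_{i=0}^{k-1}(1+Q^iy).
\]
Hence $f\in\T(\E)$ lies in $\U(\E)$ if and only if the following hold.
\begin{itemize}
\item[(U1)] Every exponent $m$ of $f$ satisfies $m_P\geq0$ for all projective $P\in V(\E)$.
\item[(U2)] For all non-injective $x$ and all $m$ with $k=m_x-m_{sx}>0$, the part of $f$ supported on $m+\Z a(x)$ is right divisible by $p_k(y)$.
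\end{itemize}

\emph{Step 3: $\chi([M])\in\U(\E)$.}
In (\ref{eq_EC}) we may take $C$ without projective summands. This gives (U1).

For (U2), group the subfunctors of $F=\Ext^1(-,M)$ according to their values on $V(\E)\setminus\{sx\}$. Each group is an interval $[G',G'']$. By Lemma \ref{lem_basic}(b), $G''/G'$ vanishes on $\theta x$. So it is a direct sum of, say, $n$ copies of the simple functor at $sx$. With $m=M-c(G')$, the group contributes
\[
\sum_{i=0}^n\binom ni_{\!Q}e^{m-ia}=e^m\prod_{i=0}^{n-1}(1+Q^{i-m_{sx}}y).
\]
It suffices to show that $m_{sx}\geq0$ and $n\geq m_x$. The first inequality follows from (\ref{eq_EC}), since $G'$ is generated away from $sx$.

For the second, let $M\to E\to C$ represent $G''$. The kernel of $\Ext^1(-,E)\to\Ext^1(-,C)$ is $F/G''$. By maximality of $G''$, it does not contain the simple functor at $sx$. For any $N\in\E$, the kernel of $\Ext^1(sx,N)\to\Ext^1(\theta x,N)$ has dimension $h(a,N)=d_xN_x$. So this simple functor occurs $N_x$ times in the socle of $\Ext^1(-,N)$. Therefore $m_x-n=E_x-C_x\leq0$.

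\emph{Step 4: surjectivity.}
Choose an admissible order with $a(x)>i\,a(sx)$ for all integers $i$, whenever $a(sx)$ is defined. Let $m$ be the largest exponent of a non-zero $f\in\U(\E)$. We claim that $m$ is an object.

Suppose that $m_{x_n}<0$, where $x_i=s^ix_0$ and $x_0$ is projective. Starting from $m^{(n)}=m$, we construct exponents $m^{(i)}$ of $f$ with
\[
m^{(i)}\in m-\sum_{i\leq j<n}\mathbb N\,a(x_j),\qquad m^{(i)}_{x_i}<0.
\]
Given $m^{(i+1)}$, let $k=m^{(i+1)}_{x_i}-m^{(i+1)}_{x_{i+1}}$. If $k\leq0$, take $m^{(i)}=m^{(i+1)}$. Suppose $k>0$. No $m^{(i+1)}+l\,a(x_i)$ with $l>0$ is an exponent of $f$, since it exceeds $m$. So (U2) provides an exponent $m^{(i)}=m^{(i+1)}-l\,a(x_i)$ with $l\geq k$, as required. Finally, $m^{(0)}$ contradicts (U1). This proves the claim.

The algebra $\U(\E)$ is graded by $\mathcal K(\F)$, and each degree contains finitely many objects. By repeatedly subtracting leading terms, any family of homogeneous elements of $\U(\E)$ with leading exponents the objects of $\E$, and with invertible leading coefficients, is a basis. Both assertions follow.
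\end{proof}

From now on we identify $\HH(\E)$ with $\U(\E)$. In particular, all cluster variables of $\Sd(\E)$ lie in $\HH(\E)$.

\section{Comparing seeds along a strand}\label{sec_strand}

\begin{de}
Two finite subcategories $\E'\subset\E$ \emph{differ by a strand} if $V(\E)\setminus V(\E')=\{T_1,\dots,T_n\}$, all $d_{T_j}$ are equal, and there is a half exact functor $\Phi$ from $\E$ to vector spaces over some field such that
\begin{itemize}
\item $\Phi$ vanishes on $\E'$, and $\dim\Phi(T_j)=1$ for all $j$;
\item $\Phi$ is non-zero on some radical morphism $T_i\to T_j$ if and only if $i<j$.
\end{itemize}
We call the $T_j$ \emph{new} and the elements of $V(\E')$ \emph{old}.
\end{de}

The next lemma does not require aperiodicity.

\begin{lem}\label{lem_mesh}
Let $x\xrightarrow{f}\theta x\xrightarrow{f'}sx$ be almost split in $\E$. Counted with multiplicity, the new summands of $\theta x$ are $T_{i+1}$, if $x=T_i$ with $i<n$, and $T_{j-1}$, if $sx=T_j$ with $j>1$.
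\end{lem}

\begin{proof}
The number of new summands is $\operatorname{rk}\Phi(f)+\operatorname{rk}\Phi(f')$. Radical morphisms out of $x$ factor through $f$, so $\Phi(f)\neq0$ exactly when $x=T_i$ with $i<n$. In that case, factor a morphism $T_i\to T_{i+1}$ not killed by $\Phi$. We obtain a summand $T_k$ of $\theta x$ with $i<k\leq i+1$, and $\Phi$ is non-zero on the corresponding component of $f$. The argument for $f'$ is dual.

It remains to exclude that $i+1=j-1$ and the new part of $\theta x$ is $T_{i+1}\oplus T_k$ with $k\neq i+1$. In that case $\Phi$ is non-zero on the composite through $T_{i+1}$. Since $f'f=0$, it is non-zero on the composite through $T_k$. This forces $i<k<j$, a contradiction.
\end{proof}

\begin{prop}\label{prop_compare}
Let $\E'\subset\E$ be aperiodic and differ by a strand. There is an embedding $\iota$ of $\T(\E')$ into the skew field of fractions of $\T(\E)$ with the following properties.
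\begin{itemize}
\item[(a)] $\iota\Sd(\E')$ is a subseed of a seed mutation equivalent to $\Sd(\E)$.
\item[(b)] $\iota\langle M\rangle=\langle M\rangle$ for every rigid $M\in V(\E')$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume $n\geq1$. Write $s',a',g',L'$ for the data of $\E'$, and put $d=d_{T_1}$. Adjoin two further new symbols $T_0,T_{n+1}$ with $d_{T_0}=d_{T_{n+1}}=d$. This enlarges $V(\E)$ and $L(\E)$ to $\widetilde V$ and $\widetilde L$. Subtract $T_{n+1}$ from $a(T_n)$ and $T_0$ from $a(s^{-1}T_1)$, whenever these vectors are defined. This only adds two frozen rows to the exchange matrix, and we will discard them in Step 5.

A \emph{configuration} consists of a partial injection $s$ of $\widetilde V$ without cycles, a basis $(\varepsilon_x)_{x\in\widetilde V}$ of $\widetilde L$, and vectors $a(x)$ for $x$ in the domain of $s$. Coordinates refer to the current basis. As before, we put $g(x)=\varepsilon_x+\varepsilon_{sx}+\cdots$ and regard $a(x)$ as the exchange vector of $g(sx)$. An old vertex $w$ is \emph{active} if some $s^kw$ with $k>0$ is new. We impose three conditions.
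\begin{itemize}
\item[(C1)] We have $\varepsilon_x=x$ for old $x$ and $\varepsilon_x\equiv x \bmod L'$ for new $x$. Neither $sT_{n+1}$ nor $s^{-1}T_0$ is defined. Modulo $L'$, the vector $a(x)$ is the sum of $T_i-T_{i+1}$, if $x=T_i$, and of $T_k-T_{k-1}$, if $sx=T_k$.
\item[(C2)] We have $d_{sx}=d_x$ and $d_x\bigl(a(y)_{sx}-a(y)_x\bigr)=-d_y\bigl(a(x)_{sy}-a(x)_y\bigr)$.
\item[(C3)] For active $w$, we have $a(x)_w=1$ if $w\in\{x,sx\}$, and $a(x)_w\leq0$ otherwise.
\end{itemize}
The initial configuration, with $\varepsilon_x=x$, satisfies them by Lemmas \ref{lem_basic} and \ref{lem_mesh} and the skew-symmetry of $\lambda$. Note that $d_w=d$ for every active $w$.

Define a partial injection $\pi$ by $\pi x=sx$ if $sx$ is old, and $\pi x=T_{k-1}$ if $sx=T_k$. Our mutations will move the old vertices past the new ones in each $\pi$-orbit.

\emph{Step 1: the initial $\pi$-orbits.}
There is no $\pi$-cycle consisting of new vertices. Indeed, by (C1) the sum of the $a(x)$ along it would have no positive coordinate, against Lemma \ref{lem_basic}(a).

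Let $u$ be old. Suppose that iterating $\pi$ from $u$ leads to an old vertex, and let $u'$ be the first one. Let $b$ be the sum of the $a(x)$ along this path. By (C1), $b=u+u'-E$ with $E\in\E'$. Since $h(b,u)>0$, Lemma \ref{lem_basic}(c) gives $\Ext^1(u\oplus u',u)\neq0$. So $u$ is not injective in $\E'$.

Conversely, suppose that $u$ is not injective in $\E'$. Write $a'(u)=\sum c_xa(x)$ in $L(\E)$, with $c_x\geq0$. By (\ref{eq_AR}), $c_x=\delta_{x,u}$ if $x$ is old, and $c_x=\delta_{sx,s'u}$ if $sx$ is old. For $0\leq k\leq n$, put $f_k=c_{\pi^{-1}T_k}-c_{T_k}$, where undefined terms are zero. The coordinates of $a'(u)$ at $T_1,\dots,T_n$ vanish, so $f_0=\dots=f_n$ by (C1). Since $f_0\geq0\geq f_n$, all $f_k$ vanish. Thus $c$ is the indicator function of a $\pi$-path from $u$ to $s'u$ whose interior vertices are new.

So $s'$ is the first return map of $\pi$ to the old vertices. As $\E'$ is aperiodic, $\pi$ has no cycles. We can therefore choose vectors $\phi(x)\in\widetilde L$ with
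\begin{equation}\label{eq_potential}
a(x)=\phi(\pi x)-\phi(x),\qquad\text{and then}\qquad a'(u)=\phi(s'u)-\phi(u).
\end{equation}
Each move below interchanges an old vertex with the new vertex following it in its $\pi$-orbit, and preserves (\ref{eq_potential}) with the same $\phi$.

\emph{Step 2: the choice of a vertex.}
Consider a configuration reached by such moves, and suppose that it has an active vertex. Then the set $B$ of old $w$ with $sw$ new is non-empty. For distinct $w,w'\in B$ with $sw=T_i$ and $sw'=T_k$, conditions (C1) and (C2) give
\[
a(w)_{w'}+a(w')_w=-\delta_{|i-k|,1}.
\]
Both terms are at most $0$. Drawing an arrow $w\to w'$ when $a(w)_{w'}<0$, we obtain an orientation of a disjoint union of paths. Let $u$ be a sink, and set
\[
a=a(u),\quad T=su=T_j,\quad T^-=T_{j-1},\quad p=s^{-1}u,\quad z=sT^-.
\]
If $p$ or $z$ is undefined, the terms involving it are omitted. Since $s$ and $\pi$ have no cycles, we have $p\notin\{u,T,T^-\}$ and $z\notin\{u,T,T^-\}$.

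We claim that $a_w=0$ for all active $w\neq u$. For $w\in B$, this holds by the choice of $u$. Otherwise $sw$ is active, and (C2) gives $a_{sw}-a_w=a(w)_u$. If $sw=u$, this says $a_w=0$. If $sw\neq u$, then $a_{sw}=0$ by descending induction along the orbit. So $a_w=-a(w)_u\geq0$, and $a_w=0$ by (C3). We conclude that
\begin{equation}\label{eq_short}
\text{on active and new vertices, $a$ has the coordinates of }\varepsilon_u+\varepsilon_T-\varepsilon_{T^-}.
\end{equation}

\emph{Step 3: the exchange relation.}
The coefficient of $g(sy)$ in $a$ is
\[
\gamma(y)=a_{sy}-a_y=\frac d{d_y}\bigl(a(y)_u-a(y)_T\bigr).
\]
By (\ref{eq_short}), $\gamma(u)=0$ and $\gamma(p)=1$. Likewise $\gamma(T^-)=1$ if $z$ is new. If $z$ is old, then $a+a(T^-)=a'(u)$ by (\ref{eq_potential}). Lemma \ref{lem_basic}(b) for $\E'$ gives $a(T^-)_u=0$. Since $a(T^-)_T=-1$, we again get $\gamma(T^-)=1$.

Let $y\notin\{u,p,T^-\}$. Then $a(y)_u\leq0$. Moreover $a(y)_T\geq0$ unless $sy=T_{j+1}$, in which case $\gamma(y)=-a_y\leq0$ by (\ref{eq_short}). So $\gamma(y)\leq0$ in all cases. If $sy=T^-$, then even $\gamma(y)=-1-a_y\leq-1$.

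Finally, let $w\neq u$ be a vertex outside the image of $s$. The coefficient of $g(w)$ in $a$ is $a_w$. If $w$ is new, then $a_w\leq0$ by (\ref{eq_short}). Suppose that $w$ is old. A move puts the moved vertex into the image of $s$ and removes no old vertex from it. So $w$ has never been moved, its coordinate function is the initial one, and it is the first element of its initial $\pi$-orbit. Now $u$ preceded $T^-$ in the initial $\pi$-orbit. Hence
\begin{equation}\label{eq_green}
a=\phi(T^-)-\phi(u)\ \text{ is the sum of the initial $a(x)$ along the path from $u$ to $T^-$}.
\end{equation}
For each of these $x$, we initially have $w\notin\{x,sx\}$. So $a_w\leq0$.

Thus the positive part of $a$ in the basis $(g(x))$ is $g(u)+g(z)$. By (\ref{eq_mut}), mutation at $g(T)$ replaces $g(T)$ with $u+g(z)$ and $a$ with $-a$. It adds $a$ to $a(p)$ and to $a(T^-)$, and it fixes the other exchange vectors.

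\emph{Step 4: the move.}
The mutated data come from the following configuration. Remove $u$ from its $s$-orbit and reinsert it directly after $T^-$. Replace $\varepsilon_T$ with $\varepsilon_T+u$ and $\varepsilon_{T^-}$ with $\varepsilon_{T^-}-u$. Attach to $p$, $T^-$, $u$ the vectors
\[
a(p)+a,\qquad -a,\qquad a(T^-)+a,
\]
respectively. The new $g(T)$ is the previous $g(u)$, the new $g(u)$ is $u+g(z)$, and all other $g(x)$ are unchanged. The vertices $u$ and $T^-$ are interchanged in their $\pi$-orbit.

Conditions (C1) and (\ref{eq_potential}) are immediate from these formulas. Condition (C2) persists because mutation preserves a skew-symmetrizer. For an active $w\neq u$, condition (C3) persists because $a_w=0$.

The new coordinate at $u$ is $m\mapsto m_u-m_T+m_{T^-}$. Its value on $a$ is $-1$, and its value on $a(y)$ is $(d_y/d)\gamma(y)+a(y)_{T^-}$. So it equals $1$ on $-a$ and on $a(T^-)+a$. On $a(p)+a$ it equals $a(p)_{T^-}\leq0$. For the remaining $y$, we have $a(y)_{T^-}\leq0$ unless $sy=T^-$, and in that case $a(y)_{T^-}\leq1$, $\gamma(y)\leq-1$ and $d_y=d$. This proves (C3) for $u$.

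\emph{Step 5: conclusion.}
Each move lowers the number of pairs formed by an old vertex and a later new vertex in the same $\pi$-orbit. So we reach a configuration without active vertices. There $s$, $g$ and $a$ restrict to $s'$, $g'$ and $a'$ on the old vertices, by Step 1.

Now project $\widetilde L$ onto $L(\E)$ and apply the same mutations to $\Sd(\E)$. Fix any admissible order. By (\ref{eq_green}), each mutation takes place at a positive exchange vector. So, by induction, the cluster variables have leading terms $\Y^{g(x)}$ at every stage. In particular, the final variables at the old vertices quasi-commute like the $\Y^{g'(x)}$. Let $\iota$ send $\Y^{g'(x)}$ to the final variable at $x$. Then (a) holds.

Let $M\in V(\E')$ be rigid. By Lemma \ref{lem_subseed} and Proposition \ref{prop_upper}, $\iota\langle M\rangle$ lies in $\HH(\E)$. The $a'(x)$ are effective, so its leading term is $\Y^M$ for every admissible order. Hence
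\[
\iota\langle M\rangle=\langle M\rangle+\sum_N c_N\langle N\rangle,
\]
where each $N$ that occurs is smaller than $M$ for every admissible order. By Farkas' lemma, $M-N$ is then effective. Lemma \ref{lem_basic}(d) shows that no such $N$ exists.
\end{proof}

We write $\E'\preceq\E$ if there is a finite increasing chain of aperiodic subcategories from $\E'$ to $\E$ whose consecutive terms differ by a strand.

\section{Derived discrete algebras}\label{sec_discrete}

\begin{prop}\label{prop_exhaust}
Conditions {\rm(iii)} and {\rm(iv)} of Theorem \ref{teo_main} are equivalent to the following one.
\begin{itemize}
\item[(v)] There is a chain $\E_1\preceq\E_2\preceq\cdots$ with union $\F$ such that every indecomposable of $\F$ is an injective object of some $\E$ with $\E\preceq\E_n$ for some $n$.
\end{itemize}
\end{prop}

Clearly (v) implies (iii). In this section we prove (iii)$\Rightarrow$(iv)$\Rightarrow$(v). None of these conditions changes if we replace $\Bbbk$ with $\Bbbk_0$, so we assume $\Bbbk=\Bbbk_0$. Then $\bar A$ is connected.

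The Frobenius automorphism $F$ permutes the indecomposables of $\bar\D=K^b(\operatorname{proj}\bar A)$ with finite orbits. It preserves the dimensions of morphism spaces, the shift and the Auslander--Reiten quiver. Its orbits correspond to the indecomposables $M$ of $\D$: the complex $M\otimes\bar\Bbbk$ is the sum of the $d_M$ members of the orbit.

Assume (iii). Then the indecomposable complexes of projectives over $\bar A$ are rigid, so their orbits in the varieties of complexes are open. Hence there are only finitely many complexes with given terms, up to isomorphism. An object of $D^b(\operatorname{mod}\bar A)$ with given cohomology dimensions is determined by a truncation of bounded size of its minimal projective resolution. So $\bar A$ is derived discrete. By \cite{Vo,BGS}, it is derived equivalent to the path algebra of a Dynkin quiver or to some $\Lambda(r,n,m)$. We treat the two cases in turn.

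\subsection{Dynkin type}
By \cite{Ha88}, the indecomposables of $\bar\D$ form the mesh category of a repetition quiver. Choose a height function on it which increases by $1$ along arrows and decreases by $2$ under the translation $\tau$. The automorphism $F$ changes heights by a constant, which is zero because its orbits are finite.

Number the indecomposables of $\D$ as $(M_i)_{i\in\Z}$, by non-decreasing height. Then $\End_\D(M_i)$ is a field, $\Hom_\D(M_i,M_j)=0$ for $i>j$, and $\Ext^1(M_i,M_j)=0$ for $i\leq j$. So $M_a,\dots,M_b$ and the contractible complexes span an aperiodic subcategory $\E_{[a,b]}$. The functor $\Hom_\D(M_b,-)$ and the dual of $\Hom_\D(-,M_a)$ show that $\E_{[a,b-1]}$ and $\E_{[a+1,b]}$ differ from it by strands of length one. Since $M_i$ is injective in $\E_{[i,i]}$, condition (v) holds with $\E_n=\E_{[-n,n]}$.

\subsection{The algebras $\Lambda(r,n,m)$}
We recall the structure of $\bar\D$ in a form suited to our purpose. Consider symbols $W^k_i$ and, if $n>r$, symbols $U^k_i$, where $k,i\in\Z$. We call $k$ the \emph{level}. The symbols are divided into two \emph{tracks}. The first consists of the $W^k_i$ with $k$ even and the $U^k_i$ with $k$ odd, and the second of the others. Each track is ordered lexicographically by $(k,i)$. Let $\Sigma$ raise the level by one.

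Two symbols $\alpha,\beta$ in different tracks \emph{cross} if $\Sigma^{-1}\alpha<\beta<\Sigma\alpha$. The crossing pairs are
\begin{equation}\label{eq_pairs}
\begin{gathered}
X^k_{ij}=\{W^k_i,W^{k-1}_{j+1}\}\quad(i\leq j),\qquad Y^k_{ij}=\{U^k_j,U^{k-1}_{i+1}\}\quad(j\leq i),\\
Z^k_{ij}=\{W^k_i,U^k_j\}.
\end{gathered}
\end{equation}
An element $(l,p,p')\in\Z^3$ acts by $W^k_i\mapsto W^{k+l}_{i+p}$ and $U^k_i\mapsto U^{k+l}_{i+p'}$. If $n=r$, the third coordinate is omitted. Put $\rho=(r,-r-m,n-r)$.

The following facts are contained in \cite{BGS} and \cite{Bo}. See also \cite{BK} and, for $n>r$, \cite[\S\S 1--2]{BPP}, whose labels $X,Y,Z$ we use.
\begin{itemize}
\item[(D1)] The indecomposables of $\bar\D$ are the $\rho$-orbits of crossing pairs. The shift is $(1,0,0)$ and $\tau=(0,-1,-1)$. For fixed $k$, the $X^k_{ij}$ and the $Y^k_{ij}$ form components of type $\Z A_\infty$, and the $Z^k_{ij}$ form one of type $\Z A_\infty^\infty$. The objects at the mouths are $S_{W^k_i}=X^k_{ii}$ and $S_{U^k_i}=Y^k_{ii}$.
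\item[(D2)] $\Hom(X^k_{ij},X^k_{i'j'})\neq0$ if $i\leq i'\leq j\leq j'$.
\item[(D3)] Let $r\geq2$. The functor $\Hom(S_\alpha,-)$ is one-dimensional on the objects $\{\alpha,\beta\}$ and zero on the other indecomposables. It is non-zero on some radical morphism $\{\alpha,\beta\}\to\{\alpha,\beta'\}$ if and only if $\beta<\beta'$.
\end{itemize}

If $r=1$, then $X^0_{0,m+1}$ is not rigid by (D2), so (iii) and (iv) both fail. Let $r\geq2$. The automorphism $F$ permutes the $S_\alpha$ and commutes with $\Sigma$ and $\tau$. It preserves the types $W$ and $U$, because $\Sigma^r$ is a negative power of $\tau$ on the first and a positive power on the second. So it acts on each type by a translation. By (D3) for the objects $Z^k_{ij}$, the two shifts of level agree modulo $r$. These objects are determined by the $S_\alpha$ mapping to them, and the action on a component $\Z A_\infty$ is determined by the action on its mouth. So $F$ acts on all indecomposables by one element of $\Z^3$.

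Let $\Gamma$ be the group generated by this element and $\rho$. Since $F$ has finite orbits, $\Gamma$ is generated by an element $\rho_0$ with $\rho=\ell\rho_0$ for some $\ell\geq1$. The indecomposables $M$ of $\D$ are the $\Gamma$-orbits of crossing pairs, and $d_M=\ell$ for all of them. Taking $M$ projective shows that $\ell$ is the number in (iv).

If $r=\ell$, then $\rho_0=(1,-e,e')$ with $e>0$. The orbit of $X^0_{0,e}$ is then not rigid, by (D2). Hence (iii) implies (iv).

Assume now that $r\geq2\ell$, so that $\rho_0$ raises levels by at least $2$. Then crossing symbols lie in different $\Gamma$-orbits. Let $S\in\D$ correspond to the orbit of $S_\alpha$, and put $\Phi_\alpha=\Hom_\D(S,-)$. By (D3), $\End_\D(S)$ is a field, and (D3) holds for $\Phi_\alpha$ with dimensions taken over this field.

Let $\Omega$ be a finite set of $\Gamma$-orbits of symbols, with union $\widetilde\Omega$. Let $\E_\Omega\subset\F$ be the common kernel of the $\Phi_\alpha$ with $\alpha\notin\widetilde\Omega$. It is a finite subcategory, whose non-contractible indecomposables are the orbits of the crossing pairs in $\widetilde\Omega$. Deleting the orbit of $\alpha$ from $\Omega$ removes a strand, formed by the $\{\alpha,\beta\}$ ordered by $\beta$. We call it the strand of $\alpha$. For $\alpha\in\widetilde\Omega$, let $\alpha^+$ be the next element of $\widetilde\Omega$ in its track.

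\begin{lem}\label{lem_translate}
If $x=\{\alpha,\beta\}$ is not injective in $\E_\Omega$, then $\alpha^+\leq\Sigma\beta$, $\beta^+\leq\Sigma\alpha$ and $sx=\{\alpha^+,\beta^+\}$.
\end{lem}

\begin{proof}
If $x$ is not last on the strand of $\alpha$, then $\beta^+<\Sigma\alpha$. If it is last, then $\Phi_\alpha$ kills $x\to\theta x$, so $\Phi_\alpha(\Sigma^{-1}sx)\neq0$. Then $\Sigma\alpha\in\widetilde\Omega$, and $\beta^+=\Sigma\alpha$. The same holds with $\alpha$ and $\beta$ exchanged.

If $\theta x$ is contractible, then $x$ is last on both strands by Lemma \ref{lem_mesh}, and $sx=\Sigma x=\{\alpha^+,\beta^+\}$. Otherwise, let $z$ be a non-contractible indecomposable summand of $\theta x$. By Lemma \ref{lem_mesh}, on each of its two strands $z$ is the successor of $x$ or the predecessor of $sx$.

The two possible successors $\{\alpha,\beta^+\}$ and $\{\alpha^+,\beta\}$ of $x$ are not isomorphic. Indeed, their sums of levels differ by at most $2$, while $\rho_0$ changes such a sum by at least $4$. The same applies to the two predecessors of $sx$. So, up to exchanging $\alpha$ and $\beta$, we have $z=\{\alpha,\beta^+\}$, and $sx$ is its successor on the strand of $\beta^+$.
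\end{proof}

Let $\Omega_0\subset\Omega$ consist of the orbits containing some $W^0_i$. We call $\Omega$ \emph{lopsided} if $|\Omega_0|>2|\Omega\setminus\Omega_0|$.

\begin{lem}\label{lem_lopsided}\mbox{}
\begin{itemize}
\item[(a)] If $\Omega$ is lopsided, then $\E_\Omega$ is aperiodic.
\item[(b)] If $\Omega\subset\Omega'$ are lopsided, then $\E_\Omega\preceq\E_{\Omega'}$.
\item[(c)] Every indecomposable is injective in $\E_\Omega$ for some lopsided $\Omega$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By Lemma \ref{lem_translate}, a cycle of $s$ gives crossing pairs $\{\alpha_t,\beta_t\}$, $t\geq0$, with $\alpha_{t+1}=\alpha_t^+$ and $\beta_{t+1}=\beta_t^+$. We may assume that $\alpha_0$ lies in the first track and has negative level. Then all $|\Omega_0|$ symbols $W^0_i$ of $\widetilde\Omega$ occur among the $\alpha_t$. The corresponding $\beta_t$ are distinct and of the form $W^{-1}_j$, $U^0_j$ or $W^1_j$. An orbit in $\Omega_0$ contains no such symbol, and any other orbit contains at most two. This contradicts the assumption.

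(b) Add the missing orbits one at a time, starting with those of $\Omega'_0$. All intermediate sets are lopsided.

(c) Let $M=\{\alpha,\beta\}$, with the symbols in the order of (\ref{eq_pairs}). The interval $(\alpha,\Sigma\beta]$ meets neither $\Gamma\alpha$ nor $\Gamma\beta$, since its levels differ by at most $1$ from those of $\alpha$ and $\beta$. Its symbols of type $W$, if any, have a single level, and their indices are bounded below. So it does not meet $\Gamma W^0_i$ for $i\ll0$. Let $\Omega$ consist of $\Gamma\alpha$, $\Gamma\beta$ and five such orbits. Then $\Omega$ is lopsided and $\alpha^+>\Sigma\beta$. By Lemma \ref{lem_translate}, $M$ is injective in $\E_\Omega$.
\end{proof}

Every finite set of orbits is contained in a lopsided one. So there is an increasing sequence of lopsided sets exhausting all orbits, and Lemma \ref{lem_lopsided} gives (v). This proves Proposition \ref{prop_exhaust}.

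\section{A quantum cluster algebra structure on the Hall algebra}\label{sec_structure}

\begin{teo}\label{teo_structure}
Suppose that all indecomposables of $\F$ are rigid. There is a quantum seed $\Sd$ of countable rank, consisting of $\mathcal K(\F)$-homogeneous elements of $\HH(\F)$, with the following properties.
\begin{itemize}
\item[(a)] $\HH(\F)=\mathcal A_v(\Sd)$, and $\langle M\rangle$ is a cluster variable for every indecomposable $M$.
\item[(b)] The frozen variables are the $\langle K\rangle$ with $K$ indecomposable and contractible. Inverting them gives $\SDH(\F)$.
\item[(c)] The $\langle M\rangle$ lift to cluster variables $X_M\in\mathcal A_t(\Sd)$ whose ordered monomials form a $\Z[t^{\pm1/2}]$-basis. In particular, $\mathbb F\otimes_{\Z[t^{\pm1/2}]}\mathcal A_t(\Sd)\cong\HH(\F)$.
\end{itemize}
\end{teo}

\begin{proof}
(a) Hall algebras of aperiodic subcategories are generated by their indecomposables, and these are rigid. So the map $\iota$ of Proposition \ref{prop_compare} restricts to the inclusion $\HH(\E')\subset\HH(\E)$. Hence, whenever $\E'\preceq\E$, every seed mutation equivalent to $\Sd(\E')$ is a subseed of one mutation equivalent to $\Sd(\E)$.

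Take a chain $(\E_n)$ as in Proposition \ref{prop_exhaust}. We obtain seeds $\Sd_1\subset\Sd_2\subset\cdots$ with $\Sd_n$ mutation equivalent to $\Sd(\E_n)$. Let $\Sd$ be their union, a variable being mutable if it is so in some $\Sd_n$. The cluster variables of $\Sd$ are those of the $\Sd_n$, so they lie in $\HH(\F)$. They are homogeneous, because the exchange vectors have degree zero.

If $M$ is injective in $\E\preceq\E_n$, then $\chi\langle M\rangle=\Y^{g(M)}$ belongs to $\Sd(\E)$. So every $\langle M\rangle$ with $M$ indecomposable is a cluster variable of $\Sd$. These elements generate $\HH(\F)$.

(b) The $\langle K\rangle$ are frozen in every $\Sd_n$. Conversely, let $f$ be frozen in $\Sd$. For large $n$, it is the variable $\Y^{g(P)}$ of $\Sd(\E_n)$, for some projective $P$ of $\E_n$. Here $P$ is a summand of one of the finitely many objects occurring in $f$. A non-contractible $P$ is not projective once $\Sigma P\in\E_n$. So for large $n$, the object $P$ is contractible and $f=\langle P\rangle$.

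(c) The construction above reaches $\langle M\rangle$ by a definite sequence of mutations. Let $X_M$ be given by the same sequence over $\Z[t^{\pm1/2}]$. We claim that, for $M\in V(\E_n)$, it lies in the upper bound $\U_t$ of $\Sd(\E_n)$ over $\Z[t^{\pm1/2}]$ and has leading term $\Y^M$.

Expand $X_M$ in a seed containing $\Sd(\E_n)$ as a subseed. The claim then amounts to polynomial equations in $t^{\pm1/2}$, and these hold at $t=v$. By section \ref{sec_discrete}, the numbers $d_x$ take finitely many values. Replace $\Bbbk$ with an extension of degree $e$ prime to all of them. This preserves the indecomposables, the form $h$, the vectors $a(x)$ and the strands, hence all our seeds and mutation sequences. So the equations hold at $t=v^e$ for infinitely many $e$, which proves the claim.

Step 4 of the proof of Proposition \ref{prop_upper} applies over $\Z[t^{\pm1/2}]$. It shows that the ordered monomials in the $X_M$, $M\in V(\E_n)$, form a basis of $\U_t$. Since $\U_t$ contains $\mathcal A_t(\Sd_n)$, we conclude by taking the union over $n$.
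\end{proof}

\section{Cluster variables and self-extensions}\label{sec_rigid}

In this section $A$ is arbitrary, and any set of frozen variables may be inverted.

\begin{teo}\label{teo_rigid}
Let $M\in\F$ be indecomposable. Suppose that, for some quantum cluster algebra structure on $\HH(\F)$ or $\SDH(\F)$, the element $[M]$ is a cluster variable up to a non-zero scalar and a Laurent monomial in classes of contractible complexes. Then $M$ is rigid.
\end{teo}

Let $x$ be a cluster variable and $f$ any element. By the Laurent phenomenon, $f$ is a finite sum of eigenvectors for conjugation by $x$ in a quantum torus. So the sequence $j\mapsto x^jfx^{n-j}$ satisfies a linear recurrence with simple non-zero characteristic roots, independent of $n$. For $f=[N]$, removing the twist and the contractible factors only rescales this sequence by a geometric progression. We may therefore take $\omega=0$, and we use only the following property.
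\begin{itemize}
\item[$(*)$] For each $N\in\F$, the sequences $\bigl([M]^j[N][M]^{n-j}\bigr)_{0\leq j\leq n}$ satisfy a linear recurrence with simple non-zero characteristic roots, independent of $n$.
\end{itemize}
This property passes to the opposite category. Put $d=d_M$ and $Q=q^d$.

\begin{lem}\label{lem_resonance}
Assume $(*)$. Let $N\in\F$ and $a\in L$ with $h(M,a)=h(a,M)=d$. Suppose that there is no non-zero $\xi\in\Ext^1(M,M)$ for which $a-c(\xi)$ is the class of a non-split conflation ending in $N$. Put
\[
\mu(N)=\#\bigl\{(\eta,\xi)\in\Ext^1(M,N\oplus M)\ \big|\ \xi\neq0,\ c(\eta,\xi)=a\bigr\}.
\]
Then $\mu(N)=q^{h(N,a)}\mu(0)$.
\end{lem}

\begin{proof}
Put $l=n-j$. We compute the coefficient of $[N+nM-a]$ in $[M]^j[N][M]^l$, multiplying the factors from right to left. It is a sum over sequences of extensions whose classes add up to $a$. There is one \emph{$N$-step} and there are $n$ \emph{$M$-steps}, which we number $i=0,\dots,n-1$.

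Divide by the coefficient of $[N+nM]$, which is a geometric progression in $j$, and call the quotient $\sigma(j)$. A step with left factor $X$ then has weight $q^{h(X,b)}$, where $b$ is the sum of the classes of the earlier steps. By (\ref{eq_defect}), a non-split $M$-step contributes at least $d$ to $h(M,a)$. So at most one $M$-step is non-split, and there are four cases.

(1) \emph{Only the $N$-step is non-split.} The class of an element of $\Ext^1(N,M)^l$ depends only on the $\End(M)$-submodule generated by its components. By M\"obius inversion, the number of elements of a given class is a polynomial in $Q^l$. The weight is $Q^j$.

(2) \emph{The $N$-step is non-split, of class $b$, and so is an $M$-step with $i\geq l$.} Then $h(b,M)\geq d$, so $h(a-b,M)=0$. Hence the $M$-step has zero component on every summand $M$ of its target, and its number of choices depends only on $b$. The contribution is a polynomial in $Q^l$ times $\sum_{l\leq i<n}Q^{n-1-i}$.

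(3) \emph{The $N$-step splits, and an $M$-step with $i\geq l$ does not.} That step is an element $(\eta,\xi_1,\dots,\xi_i)\in\Ext^1(M,N\oplus M^i)$ of class $a$. Since $h(a,M)=d$, the $\xi_k$ either vanish or span a simple $\End(M)$-module. The number of choices is therefore a constant plus $\mu(N)(Q^i-1)/(Q-1)$. The weight is $Q^{n-1-i}$.

(4) \emph{An $M$-step with $i<l$ is non-split.} Its components again span a simple module, so its class is $c(\xi)$ for some non-zero $\xi\in\Ext^1(M,M)$. By hypothesis, the $N$-step splits. There are $\mu(0)(Q^i-1)/(Q-1)$ choices, each of weight $q^{h(N,a)}Q^{n-1-i}$.

Summing over $i$, we find
\[
\sigma(j)=P_n(Q^j)+j\,\frac{Q^{n-1}}{Q-1}\bigl(\mu(N)-q^{h(N,a)}\mu(0)\bigr),
\]
where $P_n$ is a Laurent polynomial with exponents bounded independently of $n$. By $(*)$, the sequences $\sigma(j)$ and $P_n(Q^j)$ satisfy a common recurrence with simple roots, independent of $n$. For large $n$, the sequence $j\mapsto j$ does not satisfy it. So the coefficient of $j$ vanishes.
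\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_rigid}]
Suppose that $\Ext^1(M,M)\neq0$, and let $J$ be the radical of $\End(M)$.

\emph{Step 1: a symmetry.}
A non-zero $\xi\in\Ext^1(M,M)$ satisfies $h(M,c(\xi))=h(c(\xi),M)=d$ exactly when $J\xi=\xi J=0$. Such elements exist. Choose one for which the function $h(-,c(\xi))$ is minimal, and put $a=c(\xi)$. If $\xi'\neq0$ and $a-c(\xi')$ were the class of a non-split conflation, then $\xi'$ would be a smaller such element. So Lemma \ref{lem_resonance} applies to every $N$.

If $c(\xi')=a$ and $\eta\in\Hom(M,N)\circ\xi'$, then $c(\eta,\xi')=a$. Hence $\mu(N)\geq q^{h(a,N)}\mu(0)>0$, and so $h(N,a)\geq h(a,N)$. The opposite category gives the reverse inequality. Thus
\begin{equation}\label{eq_sym}
h(N,a)=h(a,N)\qquad\text{for all }N\in\F.
\end{equation}

\emph{Step 2: $M$ is fixed by $\tau$.}
Let $\underline h$ denote the dimension of morphism spaces in $D^b(\operatorname{mod}A)$. Put $\tau=\Sigma^{-1}\nu$, where $\nu$ is the Nakayama functor. The long exact sequences of the triangle of $\xi$ give
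\[
\underline h(N,a)=h(N,a)+h(\Sigma N,a),\qquad \underline h(a,\Sigma N)=h(a,N)+h(a,\Sigma N).
\]
By (\ref{eq_sym}) and Serre duality, the formal sum $b=a-\tau a$ satisfies $\underline h(N,b)=0$ for all perfect $N$. By truncating projective resolutions, this extends to all $N\in D^b(\operatorname{mod}A)$.

For $Z=\Sigma^iM$, there is an almost split triangle $\tau Z\to E\to Z\to\Sigma\tau Z$ in $D^b(\operatorname{mod}A)$, see \cite{Ha91}. It yields
\[
0=\underline h(\tau Z+Z-E,b)=d\,(b_{\tau Z}+b_{\Sigma\tau Z}).
\]
Since $b$ has finite support, $b_{\tau M}=0$, that is, $a_{\tau M}=a_M$. Now $a=2M-E_\xi$ and $h(M,a)>0$, so $a_M$ is the only positive coordinate of $a$. Hence $\tau M\cong M$.

\emph{Step 3: the contradiction.}
By Step 2, $\Ext^1(M,-)$ is dual to $\Hom_\D(-,M)$. In particular,
\[
I=\{\zeta\in\Ext^1(M,M)\mid\zeta J=0\}
\]
has dimension $d$. Let $k$ be maximal with $H^k(M)\neq0$, and put $N=\Sigma^{-k}A$. Then $\Ext^1(N,N\oplus M)=0$ and $\Ext^1(M,N)\neq0$. Choose a non-zero $\eta\in\Ext^1(M,N)$ with $\eta J=0$, and put $a^*=c(\eta,\xi)$.

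By (\ref{eq_defect}), $h(M,a^*)=d$ and $h(N,a^*)=0$. Moreover $h(a^*,M)=d$, since all composites of $(\eta,\xi)$ with morphisms to $M$ lie in $I$. Because $h(N,a^*)=0$, Lemma \ref{lem_resonance} applies to $a^*$ and $N$, and gives $\mu(N)=\mu(0)$. But $\mu(N)$ counts the $\mu(0)$ pairs with first entry zero, and also the pair $(\eta,\xi)$. This is a contradiction.
\end{proof}

This completes the proof of Theorem \ref{teo_main}. For path algebras, there is a simpler obstruction which excludes all cluster structures.

\begin{prop}\label{prop_hered}
Let $A$ be the path algebra of a connected acyclic quiver which is not Dynkin. Then neither $\HH(\F)$ nor $\SDH(\F)$ is a quantum cluster algebra.
\end{prop}

\begin{proof}
By the Laurent phenomenon, finitely generated subalgebras of a quantum cluster algebra have finite Gelfand--Kirillov dimension.

Let $C_M$ be the minimal projective resolution of a module $M$. For two-term projective resolutions $C,C'$ of modules $M,M'$, we have $\Ext^1(C,C')=\Ext^1_A(M,M')$ and
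\[
h(C,C')=\dim\Hom_A(M,M')+\dim\Hom_A(C^0,C'^{-1}).
\]
So, up to a twist and contractible summands, resolutions multiply as in the Hall algebra of $\operatorname{mod}A$. There, the preprojective indecomposables lie in the subalgebra generated by the simple modules \cite{Ri}. Hence the subalgebra $R$ generated by the $[C_S]$, $S$ simple, contains an element $[C_M\oplus K_M]$ with $K_M$ contractible, for each of the infinitely many preprojective indecomposables $M$.

In a product of classes of objects, the split term has a strictly larger endomorphism algebra than all other terms. So the ordered monomials in the $[C_M\oplus K_M]$ are linearly independent, and $R$ has infinite Gelfand--Kirillov dimension.
\end{proof}

\appendix
\section{Conventions on quantum cluster algebras}\label{app}

We work over $\Z[t^{\pm1/2}]$, or over $\mathbb F$ with $t^{1/2}=v^{1/2}$. Consider a lattice with a countable basis $(g_i)$ and an integral skew-symmetric form $\lambda$, and the quantum torus with $\Y^m\Y^n=t^{\lambda(m,n)/2}\Y^{m+n}$. A \emph{quantum seed} $\Sd$ consists of the variables $X_i=\Y^{g_i}$, a set of mutable indices, and an \emph{exchange vector} $a_k=\sum_ib_{ik}g_i$ for each mutable $k$. One requires $\lambda(a_k,g_k)>0$ and $\lambda(a_k,g_i)=0$ for $i\neq k$.

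Write $[b]_+=\max(b,0)$. For a mutable $k$, put
\begin{equation}\label{eq_mut}
g_k^*=-g_k+\sum_i[b_{ik}]_+g_i,\qquad a_k^*=-a_k,\qquad a_i^*=a_i+[-b_{ki}]_+a_k\quad(i\neq k).
\end{equation}
\emph{Mutation} at $k$ replaces $X_k$ with $X_k^*=\Y^{g_k^*}+\Y^{g_k^*-a_k}$. The new commutation matrix and exchange matrix are those of $\lambda$ and of the $a_i^*$, in the basis where $g_k^*$ replaces $g_k$. The algebra generated by all cluster variables, with no variable inverted, is denoted by $\mathcal A_t(\Sd)$ over $\Z[t^{\pm1/2}]$ and by $\mathcal A_v(\Sd)$ over $\mathbb F$.

In \cite{Co}, the specialization is defined as $\mathbb F\otimes\mathcal A_t(\Sd)$. Theorem \ref{teo_main} holds for this definition too. Indeed, Theorem \ref{teo_structure}(c) covers existence, and the recurrences and growth bound used in section \ref{sec_rigid} already hold in $\mathcal A_t(\Sd)$.

Suppose that there are finitely many mutable indices. The \emph{upper bound} of $\Sd$ consists of the elements which, in $\Sd$ and in each adjacent seed, are Laurent in the mutable variables and polynomial in the frozen ones. Equivalently, they are the $f$ with non-negative frozen exponents such that, for all mutable $k$ and all $n>0$, the part of $f$ of degree $-n$ in $X_k$ is divisible by $(X_k^*)^n$. The upper bound is invariant under mutation, and so contains all cluster variables. This is the quantum Laurent phenomenon \cite[\S5]{BZ}; see \cite[Ch.~2]{GY} for non-inverted frozen variables and for parameters in a field which are not roots of unity.

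A seed $\Sd'$ is a \emph{subseed} of $\Sd$ if its variables are among those of $\Sd$, and each of its mutable variables is mutable in $\Sd$ with the same exchange vector. A frozen variable of $\Sd'$ may be mutable in $\Sd$.

\begin{lem}\label{lem_subseed}
Let $\Sd'$ be a subseed of $\Sd$. It remains so after mutating both at a mutable index of $\Sd'$. Its upper bound is contained in that of $\Sd$.
\end{lem}

\begin{proof}
The first assertion follows from (\ref{eq_mut}). Let $f$ lie in the upper bound of $\Sd'$, and let $k$ be mutable in $\Sd$. Either $k$ is mutable in $\Sd'$, or $f$ is polynomial in $X_k$. In both cases $f$ has the required form after mutation at $k$.
\end{proof}

\end{document}
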